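\documentclass[aps,prl,twocolumn,nofootinbib,10pt]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\MG}{M_{\rm GW}^2}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Massive gravity: curvature singularities arbitrarily close to the self-accelerating universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the self-accelerating homogeneous and isotropic solutions of ghost-free massive gravity are unstable under the exact field equations. For open, flat and closed universes, there are initial data within $\epsilon$ of the background whose evolution ends in a curvature singularity of the physical metric after a time of order $\epsilon$. In the open and flat cases, other solutions stay regular but move a finite distance away in a time independent of their initial amplitude. In the flat case both effects occur at any prescribed wavelength. The results hold for any homogeneous and isotropic fiducial metric, including the Minkowski one, with or without a perfect fluid, and also in bigravity. We assume only that the expansion rate and the mass of the tensor modes are nonzero.
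\end{abstract}


\maketitle

{\bf Introduction.~}
A cosmological solution is useful only if a universe that starts close to it remains close for some time. This is usually tested with linear perturbations. The test fails when some degrees of freedom are absent from the linearized equations, as happens in the best known model of cosmic acceleration driven by a graviton mass.

The theory of de Rham, Gabadadze and Tolley \cite{dRGT} is free of the Boulware-Deser ghost \cite{BD,HR}. It has self-accelerating Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) solutions, which are open for a Minkowski fiducial metric \cite{GLM1} and can have any spatial curvature for a general FLRW fiducial metric \cite{GLM2}. The same branch exists in bigravity \cite{HRbi,CCNP}. Only two of the five massive graviton modes propagate on these backgrounds at linear order \cite{GLM2}. De Felice, G\"umr\"uk\c{c}\"uo\u{g}lu and Mukohyama \cite{DGM,DGLM} recovered the other three by linearizing around a slightly anisotropic Bianchi type--I vacuum. They found a ghost, and interpreted it as a nonlinear instability of the FLRW solution. Related evidence comes from the decoupling limit \cite{TKN}, from the Hamiltonian of perturbations \cite{KNKT} and from their characteristics \cite{MHM}. These analyses do not determine what nearby solutions of the full equations do.

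The closest work on that question is by Mazuet, Mukohyama and Volkov \cite{MMV}, who studied Bianchi type--V deformations of the open vacuum solution. At leading order in the deformation they found a solution that leaves the background quadratically in time. They also found solutions with a divergent velocity, which they set aside as lying outside their approximation. Their numerical integration indicated that a weak perturbation changes the St\"uckelberg fields but lets the physical metric relax to de Sitter space, whereas strong perturbations generically lead to singularities.

In this paper we show that arbitrarily weak perturbations produce curvature singularities, in an arbitrarily short time and for every sign of the spatial curvature. For open and flat universes we also show that solutions which remain regular fail to depend continuously on their data. The proofs use an exact reduction to ordinary differential equations, and no term of the field equations is discarded.

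{\bf The model and the background.~}
In units $M_{\rm Pl}=1$, the gravitational action is
\begin{equation}
I=\frac12\int d^4x\sqrt{-g}\,(R-2U)\,,\quad U=\sum_{l=0}^4\beta_l\,e_l(S)\,,
\end{equation}
where $S$ is the principal square root of $g^{-1}f$ and $e_l$ are the elementary symmetric polynomials. The constants $\beta_l$ absorb the graviton mass and the cosmological constant. The mass term has the stress tensor $T=S\,\partial U/\partial S-U$. Here and below, a number added to a matrix stands for a multiple of the identity. We allow a perfect fluid coupled to $g$, with a smooth equation of state $p_m(\rho_m)$.

In massive gravity, $f$ is the pullback by the St\"uckelberg fields of a given smooth metric $-d\tau^2+\alpha(\tau)^2d\Omega_K^2$, where $d\Omega_K^2$ has constant curvature $K$. The St\"uckelberg equations are equivalent to $\nabla_\mu T^\mu{}_\nu=0$. In bigravity, $f$ has its own Einstein-Hilbert term. We treat the two theories together.

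The self-accelerating backgrounds are
\begin{equation}
g=-dt^2+a^2d\Omega_K^2\,,\quad f=-n^2dt^2+\alpha^2d\Omega_K^2\,,
\end{equation}
with $n>0$ and $\alpha=Xa$, where the constant $X>0$ satisfies
\begin{equation}
\beta_1+2\beta_2X+\beta_3X^2=0\,.
\label{branch}
\end{equation}
We write $H=\dot a/a$, $H_f=\dot\alpha/(n\alpha)$, $\zeta=\beta_2+\beta_3X$ and
\begin{equation}
r=\frac{H}{XH_f}\,,\qquad \MG=(r-1)X^2\zeta\,.
\label{rdef}
\end{equation}
On the background $n=rX$, and $M_{\rm GW}$ is the tensor mass of Refs.~\cite{GLM2,DGM}. We fix any instant, called $t=0$, at which
\begin{equation}
H\neq0\,,\qquad \MG\neq0\,.
\label{hyp}
\end{equation}
For the open de Sitter solution of Ref.~\cite{GLM1} one has $r>1$, so (\ref{hyp}) holds at all times if $X$ is a simple root of (\ref{branch}).

If $K\ne0$ we define $k$ by $k^2=|K|$. If $K=0$, then $k\ne0$ is arbitrary, and our deformations will have comoving wavenumber $2|k|$. Let
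\begin{equation}
c=\frac{r+1}{2(r-1)}\,,\qquad \omega=\frac{(r-1)k}{a}\,,
\label{cdef}
\end{equation}
and choose the sign of $k$ so that $\omega>0$.

By the data of a solution on a slice we mean the induced metrics and extrinsic curvatures of $g$ and $f$, the lapse and shift of $f$ in the Gaussian coordinates of $g$, and the fluid variables. They include the first time derivatives of the St\"uckelberg fields. We call data \emph{$\epsilon$-close} if their difference from the background, and each of its spatial derivatives, is $O(\epsilon)$ uniformly on the slice. We shall prove the following two statements under the assumption (\ref{hyp}).

\emph{(A) For any $K$ and all small $\epsilon>0$, there is an exact solution with $\epsilon$-close data at $t=0$ which is smooth for $0\le t<t_*$, where $t_*=O(\epsilon)$, and for which}
\begin{equation}
\lim_{t\to t_*}\,(t_*-t)\,R_{\mu\nu}R^{\mu\nu}>0\,.
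\label{resA}
\end{equation}

\emph{(B) For $K\le0$, there are a time $t_1>0$ independent of $\epsilon$ and exact solutions with $\epsilon$-close data at $t=0$, smooth for $0\le t\le t_1$, whose anisotropic stress $\Pi$ obeys}
\begin{equation}
\liminf_{\epsilon\to0}\|\Pi(t)\|\ge|c\MG|\,\omega^2t^2\,,\quad 0<t\le t_1\,.
\label{resB}
\end{equation}
\emph{For $K=0$, these solutions also exist for $-t_1\le t<0$, and there they converge to the background locally uniformly with all space and time derivatives.}

The coefficients in (\ref{resB}) are those of the background at $t=0$. The matrix $\Pi$, defined in (\ref{Pi}), measures differences between the principal pressures in the Einstein tensor of $g$, and $\|\Pi\|$ is its largest absolute eigenvalue. It vanishes on the background.

{\bf Tilted deformations.~}
We write $d\Omega_K^2=\theta^2+\delta_{ij}\vartheta^i\vartheta^j$, with $i,j=1,2$, in a homogeneous coframe satisfying
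\begin{equation}
d\theta=\nu\,\vartheta^1\wedge\vartheta^2\,,\qquad d\vartheta^i=C^i{}_j\,\theta\wedge\vartheta^j\,.
\label{struct}
\end{equation}
For $K<0$ we take $\theta=dx^3$ and $\vartheta^i=e^{kx^3}dx^i$, so that $\nu=0$. For $K=0$ we take $\vartheta^1=dx^1$ and $\theta+i\vartheta^2=e^{-2ikx^1}(dx^2+i\,dx^3)$, which is also defined on a torus. For $K>0$ we take the left-invariant forms of $S^3$. In the last two cases $\nu=2k$. These are the Bianchi types V, VII$_0$ and IX, with
\begin{equation}
C=k\,,\quad
\begin{pmatrix}0&0\\2k&0\end{pmatrix},\quad
\begin{pmatrix}0&-2k\\2k&0\end{pmatrix},
\end{equation}
respectively. The symmetric part of $C$ is $k\hat C$, with $\hat C=1$, $\sigma_1$ and $0$, where $\sigma_1$ and $\sigma_3$ denote the real Pauli matrices.

We consider the metrics
\begin{align}
g&=-dt^2+a^2\left[\theta^2+h_{ij}\vartheta^i\vartheta^j\right],\nonumber\\
f&=-n^2dt^2+\alpha^2\left[(\theta+w\,dt)^2+(h_f)_{ij}\vartheta^i\vartheta^j\right],
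\label{ansatz}
\end{align}
with coefficients depending on $t$ and with the fluid at rest. Equations (\ref{struct}) and (\ref{ansatz}) are invariant under $\vartheta^i\to-\vartheta^i$, so all field equations with a single index $i$ hold identically. We set
\begin{equation}
h=1+2\chi\,,\quad h_f=h+2\xi\,,\quad y=\alpha/a\,.
\end{equation}
The extrinsic curvatures of $g$ and $f$ equal $H$ and $H_f$ along $\theta$. On the $\vartheta$ plane they are $\sH=H+h^{-1}\Sigma$ and $\sH_f=H_f+h_f^{-1}\Sigma_f$, where
\begin{equation}
\dot\chi=\Sigma\,,\quad
\dot\xi=n\Sigma_f-\Sigma+\frac w2\left(C^Th_f+h_fC\right).
\label{kin}
\end{equation}

In massive gravity, the St\"uckelberg fields consist of $\tau(t)$, with $\dot\tau=n$, and of the flow along the vector dual to $\theta$ for a parameter $\ell(t)$, with $\dot\ell=w$. This gives (\ref{ansatz}) with $h_f=e^{\ell C^T}e^{\ell C}$. Equivalently, we solve (\ref{kin}) with $\Sigma_f=0$ and with $h_f=1$ initially. Since $H_f\ne0$, we may then regard $H_f$ as a given function of $\alpha$.

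Following the shift redefinition of Ref.~\cite{HR}, we introduce a velocity $v$ by
\begin{equation}
\alpha w=(n+y)\,v\,,\qquad \Gamma=(1-v^2)^{-1/2}\,.
\end{equation}
Then $S=A\oplus B$, where $B=y\,(h^{-1}h_f)^{1/2}$ and, in the orthonormal coframe $(dt,a\theta)$,
\begin{equation}
A=\Gamma\begin{pmatrix}n-v^2(n+y)&-vy\\ vy&y\end{pmatrix},
\end{equation}
as one checks by squaring. Since $\tr A=(n+y)/\Gamma$ and $\det A=ny$, this is the principal root whenever $n>0$ and $|v|<1$. Define the scalars $U_l$ and the matrices $Z_l$ by
\begin{align}
U_l&=\beta_l+\beta_{l+1}\tr B+\beta_{l+2}\det B\,,\quad J=U_1\,,\nonumber\\
Z_l&=\beta_l+\beta_{l+1}(\tr B-B)\,.
\end{align}
They obey $U_l=Z_l+BZ_{l+1}$, and $U=U_0+J\tr A+U_2\det A$. The energy density, momentum density and pressures of the mass term are therefore
\begin{align}
\rho&=U_0+yJ\Gamma\,,\qquad q=-yJ\Gamma v\,,\nonumber\\
P_\parallel&=-U_0-nJ/\Gamma-vq\,,\nonumber\\
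P_\perp&=-Z_0-(n+y)Z_1/\Gamma-nyZ_2\,.
\label{stress}
\end{align}
For type V these agree with Ref.~\cite{MMV}. The anisotropic stress is
\begin{align}
\Pi&\equiv P_\perp-P_\parallel\nonumber\\
&=Z_1(B-y/\Gamma)+nZ_2(B/\Gamma-y)+vq\,.
\label{Pi}
\end{align}
In bigravity, the source for $f$ follows, up to a constant factor, from the replacement $(n,y,B,v,\beta_l)\to(1/n,1/y,B^{-1},-v,\beta_{4-l})$, under which $J\to J/\det B$.

The two nontrivial components of $\nabla_\mu T^\mu{}_\nu=0$ are
\begin{align}
&\dot\rho+H(\rho+P_\parallel)+\tr[(\rho+P_\perp)\sH]+\frac qa\tr C=0\,,\label{energy}\\
&\dot q+(2H+\tr\sH)\,q-\frac1a\tr(\Pi C)=0\,.\label{mom}
\end{align}
We add $v$ times (\ref{mom}) to (\ref{energy}) and use the following consequences of (\ref{kin}) and (\ref{stress}):
\begin{align*}
\dot\rho+v\dot q&=\dot U_0+(y\dot J+J\dot y)/\Gamma\,,\\
\dot U_l&=\tr[BZ_{l+1}(n\sH_f+wC-\sH)]\,,\\
\rho+vq&=U_0+yJ/\Gamma\,,\\
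q+vP_\parallel&=-v\,[U_0+(n+y)J/\Gamma]\,,
\end{align*}
together with
\begin{equation}
\dot y/y=nH_f-H\,.
\label{ydot}
\end{equation}
The terms without a factor of $n$ cancel, by $U_l=Z_l+BZ_{l+1}$. What remains is $n\Psi=0$, where
\begin{align}
\Psi={}&\frac J\Gamma\,(yH_f-H)+\frac va\tr[(BZ_1/y+yZ_2)\,C]\nonumber\\
&+\tr[B(Z_1+yZ_2/\Gamma)\,\sH_f-(Z_1/\Gamma+yZ_2)\,\sH]\,.
\label{Psi}
\end{align}
This is the secondary constraint \cite{HR} for our ansatz. It contains neither $n$ nor $\dot v$.

Let $W$ stand for $(a,H,\rho_m)$, supplemented by $H_f$ in bigravity. The spatial Einstein equations, the fluid equation, $\dot a=aH$ and (\ref{kin}) give the time derivatives of $W,\chi,\xi,\Sigma,\Sigma_f$ as smooth functions of these variables and of $y,v,n$. These functions are affine in $n$. For the $f$ equations this holds because their pressures are affine in $1/n$ and are multiplied by the lapse $n$. The system is closed by $\Psi=0$, (\ref{mom}) and (\ref{ydot}).

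Along any solution of this system $T$ is conserved. In bigravity so is the source for $f$, by diffeomorphism invariance of the mass term. The Bianchi identities then give linear homogeneous ordinary differential equations for the Hamiltonian and momentum constraints. Hence a solution with $n>0$ and $|v|<1$ that satisfies these constraints at one time solves all the field equations.

{\bf Reduced equations.~}
We now eliminate $y$ and $n$ near the background. Put $y=X(1+\eta)$. We assign weight one to $v,\Sigma,\Sigma_f$ and weight two to $\chi,\xi,\eta$. The symbol $O_m$ denotes a finite sum of monomials of weight at least $m$, multiplied by smooth functions of these variables and $W$. We also write $\tO_m=O_m+\dot v\,O_m$. No bound on $n$ or $\dot v$ is assumed. From here on $r$, $\MG$, $c$ and $\omega$ are the functions of $W$ defined by (\ref{rdef}) and (\ref{cdef}), with $H_f$ evaluated at $\alpha=Xa$ in massive gravity.

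We have $B=X(1+\eta+\xi)+O_4$. On the background, (\ref{branch}) gives $Z_1=-X\zeta$ and $Z_2=\zeta$. It follows that
\begin{align*}
J&=X\zeta\,(\tr\xi+2\eta)+O_4\,,\\
Z_1+yZ_2/\Gamma&=X\zeta\,(\tr\xi-\xi+2\eta-v^2/2)+O_4\,,\\
Z_1/\Gamma+yZ_2&=X\zeta\,(\tr\xi-\xi+2\eta+v^2/2)+O_4\,,
\end{align*}
while $BZ_1/y+yZ_2=O_2$. Thus
\begin{equation}
\Psi=-2H_f\MG\,(3\eta+\tr\xi+cv^2)+O_3\,.
\end{equation}
By (\ref{hyp}) and the implicit function theorem, $\Psi=0$ determines $\eta$ as a smooth function of the other variables, and
\begin{align}
\eta&=-\tfrac13(\tr\xi+cv^2)+O_3\,,\nonumber\\
J&=\tfrac13X\zeta\,(\tr\xi-2cv^2)+O_3\,.
\label{eta}
\end{align}

The rates of $\chi,\xi,\Sigma,\Sigma_f$ all have the form $O_1+nO_1$. The time derivative of an $O_m$ function is therefore $\tO_{m-1}+nO_{m-1}$. Inserting (\ref{eta}) into (\ref{ydot}) gives
\begin{equation*}
(H_f+O_1)\,n=H+O_1-\left(\tfrac23cv+O_2\right)\dot v\,,
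\end{equation*}
that is,
\begin{equation}
n=rX+O_1-\left(\frac{2cv}{3H_f}+O_2\right)\dot v\,.
\label{lapse}
\end{equation}
After this substitution, all rates are smooth and affine in $\dot v$. With $\Delta=\Sigma-rX\Sigma_f$ and $r+1=2c(r-1)$, Eqs.~(\ref{kin}) and (\ref{Pi}) become
\begin{align}
\dot\xi&=2c\omega v\,\hat C-\Delta+\tO_2\,,\label{xidot}\\
\Pi&=\MG\,(\xi-cv^2)+\tO_3\,.\label{Piexp}
\end{align}
The shears are driven by the anisotropic stresses and the anisotropic spatial curvatures, which have weight two. Hence
\begin{equation}
\dot\Sigma=-3H\Sigma+\tO_2\,,\quad \dot\Sigma_f=-3H\Sigma_f+\tO_2\,.
\label{shear}
\end{equation}
Finally, $q=-\tfrac13X^2\zeta\,v\,(\tr\xi-2cv^2)+O_4$, so (\ref{mom}) reads
\begin{equation*}
(6cv^2-\tr\xi)\,\dot v-v\tr\dot\xi=3\omega\tr[(\xi-cv^2)\hat C]+\tO_3\,.
\end{equation*}
Using (\ref{xidot}), we arrive at $D\dot v=F$, where
\begin{align}
D&=6cv^2-\tr\xi+O_3\,,\nonumber\\
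F&=\omega\tr[(3\xi-cv^2)\hat C]-v\tr\Delta+O_3\,.
\label{master}
\end{align}

As a check, take $K=0$ and linearize around $v=0$, $\xi={\rm diag}(-3\sigma,0)$, which is the Bianchi type--I background of Ref.~\cite{DGM}. The leading terms give $\ddot\xi_{12}=4c\omega^2\xi_{12}/\sigma$. For the physical momentum $2k/a$, this is the squared sound speed $(1-r^2)/(2\sigma)$ found there for the odd mode. The term $6cv^2$ in $D$ is invisible in that calculation. It allows $D$ to vanish while $J$ does not, and this will produce the singularity.

Where $v\neq0$ and $F\ne0$, we use $v$ as the independent variable, with the rescaled unknowns
\begin{equation}
(\hat\xi,\hat\chi)=\frac{(\xi,\chi)}{cv^2}\,,\quad
(\hat\Sigma,\hat\Sigma_f,\hat\Delta)=\frac{(\Sigma,\Sigma_f,\Delta)}{c\omega v}\,.
\end{equation}
Let $\hat F=\tr[(3\hat\xi-1)\hat C-\hat\Delta]$, and let a prime denote $v\,d/dv$. Equations (\ref{kin}), (\ref{xidot}), (\ref{shear}) and (\ref{master}) give
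\begin{align}
\omega\frac{dt}{dv}&\equiv\Theta=\frac{6-\tr\hat\xi}{\hat F}+O(v)\,,\nonumber\\
\hat\xi'&=(2\hat C-\hat\Delta)\,\Theta-2\hat\xi+O(v)\,,\nonumber\\
\hat\chi'&=\hat\Sigma\,\Theta-2\hat\chi+O(v)\,,\qquad W'=O(v)\,,\nonumber\\
\hat\Sigma'&=-\hat\Sigma+O(v)\,,\qquad \hat\Sigma_f'=-\hat\Sigma_f+O(v)\,.
\label{scaled}
\end{align}
On compact sets with $\hat F\neq0$, and for small $|v|$, each remainder is $v$ times a function that is smooth up to $v=0$. Set $|v|=\epsilon e^s$. On bounded intervals of $s$, solutions then depend smoothly on $\epsilon$, including at $\epsilon=0$. We call the system at $\epsilon=0$ the limit system.

It remains to solve the initial constraints. We keep $a$ and $\rho_m$ at their background values and prescribe $v=O(\epsilon)$ and $\xi=O(\epsilon^2)$. We set $\chi=-\xi$ in massive gravity, so that $h_f=1$, and $\chi=\xi$ in bigravity. The Hamiltonian constraint is the background Friedmann equation up to $O_1$. Since $H\neq0$, it fixes $H$ within $O(\epsilon)$ of its background value. The momentum constraint is
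\begin{equation}
\tr(h^{-1}\Sigma\,C)=aq=O(\epsilon^3)\,.
\label{momcon}
\end{equation}
For $K\le0$ we put $\Sigma=\lambda\hat C$. The left side is then $(2k+O_2)\lambda$, so $\lambda=O(q)$. For $K>0$ we put $\hat\Sigma=1+\lambda\sigma_3$. The left side is then $8kc\omega v\lambda\chi_{12}/\det h$, so $\lambda$ has a finite limit if $|v|=\epsilon$ and $\hat\xi_{12}\ne0$ is fixed. In bigravity, $H_f$ and $\Sigma_f$ are found in the same way, with $\hat\Sigma_f=\lambda_f\sigma_3$ for $K>0$. These conditions can be imposed simultaneously by the implicit function theorem. Indeed, their Jacobian at $\epsilon=0$ is triangular and invertible, once the momentum constraints for $K>0$ are divided by $\epsilon^3$.

{\bf Singular solutions.~}
To prove (A), we start at $t=0$ from the data just described, with
\begin{equation}
|v|=\epsilon\,,\qquad \hat\xi=3+\delta+\sigma_1\,.
\label{data}
\end{equation}
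Here $\delta\ne0$ is small and independent of $\epsilon$. At $\delta=\epsilon=0$ we have $\hat F=16$, $6$ and $-2$ in the open, flat and closed cases. At the same point $\tr\hat\xi=6$, $\Theta=0$ and $\tr\hat\xi'=-12$. For small $\delta$, the orbit of the limit system therefore crosses $\tr\hat\xi=6$ transversally at $s=\delta/6+O(\delta^2)$, and $\hat F$ keeps its sign on the way. We fix such a $\delta$.

By smooth dependence on $\epsilon$, the exact $\Theta$ has a simple zero at a nearby value $s_*$, and no other zero between $0$ and $s_*$. On this interval $\Theta$ has the sign of $(s-s_*)\hat F$. The signs of $v$ and $\delta$ are still free, and we choose them so that
\begin{equation}
v\hat F<0\,,\qquad c\,\delta/H_f<0\,.
\label{signs}
\end{equation}

Since $dt/ds=v\Theta/\omega$, the first condition makes $t$ increase as $s$ moves from $0$ to $s_*$, for either sign of $s_*$. We thus obtain a solution on $0\le t<t_*$, with $t_*=O(\epsilon)$. Because the zero of $\Theta$ is simple, $t_*-t$ vanishes quadratically at $s_*$. Hence $|\dot v|$ diverges as a nonzero multiple of $(t_*-t)^{-1/2}$, while $W,y,v,\chi,\xi,\Sigma,\Sigma_f$ have finite limits.

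The product $v\dot v$ has the sign of $\delta$. The second condition in (\ref{signs}) then makes the contribution of $\dot v$ to (\ref{lapse}) positive. Consequently $n>0$ throughout, so both metrics are Lorentzian, $S$ is the principal root, and all field equations hold. Moreover, $n\to+\infty$ as $(t_*-t)^{-1/2}$.

At $t=0$, the velocity $\dot v=\omega/\Theta$ stays bounded as $\epsilon\to0$. Thus $n=rX+O(\epsilon)$ and $w=O(\epsilon)$ there. The data have constant components in a coframe whose covariant derivatives of every order are bounded, so they are $\epsilon$-close. By the evolution equations, the initial Riemann tensor of $g$ is also within $O(\epsilon)$ of its background value.

At $t_*$, on the other hand, (\ref{eta}) gives
\begin{equation}
J=\tfrac43X\zeta c\,v^2+O(\epsilon^3)\neq0\,.
\end{equation}
The Einstein equations imply
\begin{align}
R_{\mu\nu}R^{\mu\nu}={}&(\rho+\rho_m)^2-2q^2+(P_\parallel+p_m)^2\nonumber\\
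&+\tr[(P_\perp+p_m)^2]\,.
\end{align}
By (\ref{stress}), this is a quadratic polynomial in $n$ whose coefficients have finite limits. Since $B$ has real eigenvalues, the coefficient of $n^2$ is at least $J^2/\Gamma^2>0$. This proves (\ref{resA}).

Every comoving observer reaches the singularity in the proper time $t_*$. The metric $g$ and its extrinsic curvature stay finite while the pressure diverges, so the singularity is of the sudden type \cite{Barrow}. The proof used only strict inequalities and a transversal crossing. The singular data therefore contain an open set among the constrained data of the form (\ref{ansatz}). For the opposite sign of $\delta$, Eq.~(\ref{lapse}) shows that $n$ reaches zero before $t_*$, which is a determinant singularity in the sense of Ref.~\cite{GHW}. A divergent acceleration at a zero of a velocity-dependent kinetic coefficient is familiar from mechanical models \cite{SW}. Here the constraint (\ref{Psi}) passes the divergence on to the fiducial lapse, and through it to the physical curvature.

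{\bf Runaway solutions.~}
We turn to (B). For $K\le0$, the limit system has the fixed point
\begin{equation}
\hat\xi=\Theta_0\hat C\,,\qquad \hat\chi=\hat\Sigma=\hat\Sigma_f=0\,,
\label{sink}
\end{equation}
at which $\Theta=\Theta_0$. In the open case $\Theta_0=-1$ and $\hat F=-8$. In the flat case $\Theta_0=1$ and $\hat F=6$. At fixed $W$ the linearization is triangular. The shears have eigenvalue $-1$, and $\hat\chi$ and the components of $\hat\xi$ orthogonal to $\hat C$ have eigenvalue $-2$. The derivative of $\Theta$ as $\hat\xi$ varies along $\hat C$ is $-1/2$ in the open case and $-1$ in the flat case. The remaining eigenvalue is accordingly $-3$ or $-4$.

The fixed point is thus attracting as $|v|$ grows. A quadratic Lyapunov function provides an arbitrarily small ellipsoid $\mathcal E$ around (\ref{sink}), on whose boundary the limit flow points strictly inward. This remains true for (\ref{scaled}) when $|v|$ and the change in $W$ are small. Since $dW/dv$ is bounded, there is a $v_1>0$, independent of $\epsilon$, with the following property. An exact solution that lies in $\mathcal E$ when $t$, $v$ and the displacement of $W$ are $O(\epsilon)$, with $\Theta_0v>0$, stays in $\mathcal E$ until $|v|=v_1$.

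Along such a solution, $d|v|/dt$ is as close to $\omega$ as we wish if $\mathcal E$ and $v_1$ are small, and $n=rX+O(v)>0$. The solution therefore exists up to a time $t_1$ independent of $\epsilon$. By (\ref{Piexp}),
\begin{equation}
\Pi=c\MG\,v^2\,[\hat\xi-1+O(v)]\,.
\end{equation}
At both fixed points $\|\hat\xi-1\|=2$, so (\ref{resB}) follows. It remains to find solutions that enter $\mathcal E$.

In the open case we start from $v=-\epsilon$ and $\hat\xi=-1$. These data are $\epsilon$-close, because $\dot v$ is bounded. The limit orbit has constant $\hat\xi$, zero shears and $\hat\chi\propto e^{-2s}$, so it enters $\mathcal E$ at a finite $s$. So does the exact orbit for small $\epsilon$, which proves (B) for $K<0$. For the vacuum solution with a Minkowski fiducial metric and $r\gg1$, the fixed point gives $\xi\simeq-H^2t^2/2$. This is the leading-order solution of Ref.~\cite{MMV}, Eq.~(6.30).

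In the flat case we start at $t=-t_1$, decreasing $t_1$ if necessary. We write
\begin{equation}
v=\epsilon u\,,\qquad \xi=c\,\epsilon^2(-b+z\sigma_1+\tilde b\,\sigma_3)\,,
\end{equation}
and we now measure $\chi$, $\Sigma$ and $\Sigma_f$ in units of $\epsilon^2$. Let $o$ collect the off-diagonal entries of these three rescaled matrices. The reflection $(\theta,\vartheta^2)\to-(\theta,\vartheta^2)$ is a symmetry of the equations. It reverses $(u,z,o)$ and preserves the other variables, so the rates of $(u,z,o)$ vanish when $(u,z,o)=0$. For bounded rescaled variables and $b\ge1/2$, the ratio $D/\epsilon^2$ is bounded away from zero, and (\ref{xidot})--(\ref{master}) give
\begin{align}
\epsilon\dot u&=\frac{3\omega z}{3u^2+b}+O(\epsilon\mu)\,,\nonumber\\
\epsilon\dot z&=2\omega u+O(\epsilon\mu)\,,\qquad \dot o=O(\mu)\,,
\label{fast}
\end{align}
where $\mu=|u|+|z|+|o|$. The remaining rescaled variables and $W$ have rates bounded uniformly in $\epsilon$.

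We take constrained data with $b=1$, $\tilde b=z=0$ and $u=u_0\in(0,1/2]$. Then $o=O(\epsilon u_0)$ by (\ref{momcon}). Let $N=u+z$, and consider the cone $u\ge0$, $z\ge0$, $|o|\le N$. If $t_1$ is small, the remaining variables stay in a fixed compact set with $b\ge1/2$ on $[-t_1,0]$, for as long as the solution is in the cone with $N\le2$. There (\ref{fast}) implies
\begin{equation}
\kappa_1N\le\epsilon\dot N\le\kappa_2N\,,
\label{growth}
\end{equation}
with positive constants independent of $\epsilon$. For small $\epsilon$ the flow points into the cone on each of its faces: $\dot u>0$ at $u=0$, $\dot z>0$ at $z=0$, and $\dot N>|\dot o|$. The solution therefore remains in the cone.

By (\ref{growth}), $N$ reaches $1$ before $t=0$ if $u_0=1/2$, and $N<1$ on all of $[-t_1,0]$ if $u_0$ is small enough. Both conditions are open in $u_0$, so some intermediate value gives $N(0)=1$. For this value,
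\begin{equation}
\mu(t)\le2\,e^{\kappa_1t/\epsilon}\,,\qquad -t_1\le t\le0\,.
\end{equation}
By the equations and the reflection symmetry, the $m$th time derivative of $(u,z,o)$ is $O(\epsilon^{-m}\mu)$. These variables thus tend to zero with all derivatives, locally uniformly for $t<0$. The remaining unscaled variables obey regular equations in which $v$, $\dot v$ and the off-diagonal entries act as sources. They therefore converge to the background with all derivatives, and so does $n$ by (\ref{lapse}). Up to and including $t=0$, the velocity $\dot v$ is bounded and $W$ obeys the background equations up to $O(\epsilon)$. Hence $n>0$, and the data at $t=0$ are $\epsilon$-close.

For $t>0$ we use the time $t/\epsilon$. In the limit $\epsilon\to0$, only $u$ and $z$ evolve, and (\ref{fast}) has the first integral
\begin{equation}
z^2-u^4-\tfrac23\,b\,u^2={\rm const}\,.
\end{equation}
Starting from $u+z=1$ in the cone, both variables increase and $z\to\infty$. The first integral then gives $u\to\infty$ and $z/u^2\to1$. Hence $\hat\xi\to\sigma_1$ and $\hat\chi\to0$, while $\hat\Sigma$ and $\hat\Sigma_f$ are $O(\epsilon)$. The starting points lie in a compact set. For all small $\epsilon$, the exact solution therefore enters $\mathcal E$ within a time $O(\epsilon)$, with $v>0$. This completes the proof of (B).

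{\bf Conclusions.~}
The ghost found in Ref.~\cite{DGM} suggested that the self-accelerating universe is nonlinearly unstable. We have established an instability of the full field equations, in a strong form. No neighborhood of the background data has a uniform time of existence, whatever the spatial curvature. For open and flat universes, even the solutions that do exist for a fixed time need not approach the background when their data do. In particular, the relaxation of the physical metric seen numerically in Ref.~\cite{MMV} does not extend to all small perturbations.

The instability does not rely on short wavelengths. In the flat case $k$ is fixed and arbitrary, so the perturbation may be far larger than the Hubble radius. In the curved cases its scale is the curvature radius. Second time derivatives of the St\"uckelberg fields, which are not part of the data, are bounded but not small at $t=0$ in our solutions. The last part of (B) shows that, in the flat case, requiring all time derivatives to be small on an earlier interval does not restore stability.

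Our results concern the classical equations. Higher-derivative operators of an effective theory could become important before $t_*$. We have not shown that the singularity persists under perturbations that break the symmetry of (\ref{ansatz}), although this is not needed to conclude instability. Nor have we treated the normal branch or the degenerate case $M_{\rm GW}=0$. Apart from that case, every expanding or contracting solution on the self-accelerating FLRW branch of massive gravity or bigravity is unstable.

\end{document}
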